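\documentclass{amsart}
\usepackage{amssymb}
\usepackage[paper=a4paper, margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{A Short Proof of the Face Criterion for Cosmological Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cosmological polytopes are lattice polytopes that encode the contributions of Feynman graphs to a cosmological wavefunction.
K\"uhne and Monin characterized the vertex sets of their faces by one condition on the nodes and one on the cycles of the graph.
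We give a short proof of this theorem, using only the definition of a face.
A single formula, which counts ancestors in a directed graph, provides a supporting functional for every face.
The classification of the facets, on which the original proof rests, is not needed and follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

The cosmological polytope of a finite undirected graph $G=(V,E)$ goes back to Arkani-Hamed, Benincasa, and Postnikov~\cite{ABP}.
We call the elements of $V$ \emph{nodes} and keep the word \emph{vertex} for polytopes.
The graph may be disconnected and may have loops, parallel edges, and isolated nodes.
Let $\x_v$ for $v\in V$ and $\y_e$ for $e\in E$ be the unit vectors of $\R^{V\sqcup E}$.

\begin{definition}[\cite{ABP,KM}]
For each edge $e=\{v,w\}$ put
\[
p_e=\x_v+\x_w-\y_e,\qquad p_{e,v}=\x_v-\x_w+\y_e,\qquad p_{e,w}=\x_w-\x_v+\y_e .
\]
The \emph{cosmological polytope} $P_G$ is the convex hull of all these points and the points $\x_v$ for $v\in V$.
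\end{definition}

\begin{remark}
We include the points $\x_v$ following~\cite{KM}. They matter only for isolated nodes.
A loop $e$ at $v$ contributes just two points, $p_e=2\x_v-\y_e$ and $p_{e,v}=\y_e$.
\end{remark}

\subsection{Physical perspective}
In the scalar models of~\cite{ABP}, the canonical form of $P_G$ gives the integrand that the graph $G$ contributes to the wavefunction of the universe.
The poles of this form lie along the facets of $P_G$, and its iterated residues live on the smaller faces.
The faces therefore record which singularities can be reached one after another.

\subsection{Combinatorial perspective}
The facets of $P_G$ correspond to the connected subgraphs of $G$~\cite{ABP}.
K\"uhne and Monin \cite[Theorem~3.1]{KM} described all faces by the criterion restated below as Theorem~\ref{thm:faces}.
Both directions of their proof use the classification of the facets.
For sufficiency, they separate each missing vertex from the given set by a facet.
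This takes two constructions, one for each type of vertex, and the second is a recursion whose verification has three parts.
For necessity, they check the criterion on every facet.

Recent work relates $P_G$ to order polytopes, whose faces Geissinger~\cite{Geissinger} and Stanley~\cite{Stanley} described by connected acyclic partitions of a poset.
Starting again from the facets, Forcey and Glew~\cite{FG} show for connected $G$ that $P_G$ is combinatorially dual to an order polytope; see also~\cite{GV}.
Arkani-Hamed, Figueiredo, Glew, and Vaz\~ao~\cite{AFGV} give coordinates in which the dual cone of $P_G$ is the order cone of the incidence poset of $G$.
This suggests a second route to the criterion: invoke the face theorem for order polytopes, and then translate between partitions and the conditions on nodes and cycles.

\subsection{Our contribution}
In Section~\ref{sec:faces} we prove the criterion for all graphs directly.
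Given a set of vertices that satisfies it, we write down one linear functional and check that it cuts out this set.
The converse is read off from two linear relations.
The argument needs no facets, partitions, polytope duality, or dimension counts.
In Section~\ref{sec:facets} we recover the classification of the facets from the same functional.

The ingredients have precedents.
Faces of $P_G$ are studied through the values of a functional on the vertices already in \cite[Section~3.1]{ABP}.
Our basis is, up to a factor of two, the one in~\cite{AFGV}.
Following the vertices $p_{e,v}$ of the given set from node to node is the idea behind the recursion in~\cite{KM}.
Supporting functionals are commonly obtained from monotone labelings of directed graphs, for instance for root polytopes in~\cite{Setiabrata,NTT}.
What we add is the explicit labeling~\eqref{eq:count}, which treats all vertices at once and to which the two conditions of the criterion apply as they stand.

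\section{Preliminaries}

This section fixes the notation and records the linear algebra that we need.
For every edge $e$ and every endpoint $v$ of $e$ we have
\begin{equation}\label{eq:midpoint}
p_e+p_{e,v}=2\x_v .
\end{equation}
Hence $P_G=\conv(A)$, where $A$ consists of all points $p_e$ and $p_{e,v}$ together with the points $\x_v$ of the isolated nodes.

Since $\y_e=\x_v+\x_w-p_e$ for $e=\{v,w\}$, the vectors $2\x_v$ and $p_e$ form a basis of $\R^{V\sqcup E}$.
Thus every function $h\colon V\sqcup E\to\R$ determines a linear functional $\phi_h$ with
\begin{equation}\label{eq:values}
\phi_h(2\x_v)=h(v),\qquad \phi_h(p_e)=h(e),\qquad \phi_h(p_{e,v})=h(v)-h(e),
\end{equation}
where the last value comes from~\eqref{eq:midpoint}.

A set $X\subseteq A$ \emph{defines a face} if $X=F\cap A$ for a face $F$ of $P_G$. We count $\emptyset$ and $P_G$ as faces.
All points of $A$ have coordinate sum $1$, so every affine function agrees on $P_G$ with a linear one.
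Therefore $X$ defines a face if and only if some linear functional is zero on $X$ and positive on $A\setminus X$.

A \emph{cycle} $(v_1,e_1,\dots,v_k,e_k)$ of $G$ consists of distinct nodes $v_i$ and distinct edges $e_i=\{v_i,v_{i+1}\}$, where $v_{k+1}=v_1$.
In particular, two parallel edges between distinct nodes form a cycle.

\section{Face structure of cosmological polytopes}

\subsection{General faces}\label{sec:faces}
We can now state and prove the criterion of K\"uhne and Monin.

\begin{theorem}[{\cite[Theorem~3.1]{KM}}]\label{thm:faces}
The vertex set of $P_G$ is $A$. A subset $X\subseteq A$ defines a face exactly when the following two implications hold.
\begin{enumerate}
\item[(i)] For all edges $e,e'$ at a common node $v$: if $p_e,p_{e,v}\in X$, then $p_{e'},p_{e',v}\in X$.
\item[(ii)] For every cycle $(v_1,e_1,\dots,v_k,e_k)$: if $p_{e_i,v_i}\in X$ for all $i$, then $p_{e_i,v_{i+1}}\in X$ for all $i$.
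\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ satisfy (i) and (ii).
Form a directed graph on $V\sqcup E$: for each endpoint $v$ of an edge $e$, draw the arc $e\to v$, and also draw the arc $v\to e$ if $p_{e,v}\in X$.
\emph{Mark} an edge $e$ if $p_e\in X$.
Mark a node $v$ if $p_e,p_{e,v}\in X$ for some edge $e$ at $v$, or if $v$ is isolated and $\x_v\in X$.
For $a\in V\sqcup E$ put
\begin{equation}\label{eq:count}
R(a)=\{\text{unmarked } u\in V\sqcup E \text{ with a directed path from $u$ to $a$}\},\qquad h(a)=|R(a)|,
\end{equation}
where paths of length zero are allowed.
Using~\eqref{eq:values}, we check that $\phi_h$ is zero on $X$ and positive on $A\setminus X$.

\begin{description}
\item[The points $p_e$ and $\x_v$]
An arc with a marked head has a marked tail. For $v\to e$ this holds by definition, and for $e\to v$ it holds by~(i).
So $R(a)=\emptyset$ if $a$ is marked, while $a\in R(a)$ if $a$ is unmarked.
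This is the claim for the points $p_e$ and for the points $\x_v\in A$.

\item[The points $p_{e,v}$]
The arc $e\to v$ gives $R(e)\subseteq R(v)$, so $\phi_h(p_{e,v})=|R(v)\setminus R(e)|$.
If $p_{e,v}\in X$, the arc $v\to e$ shows that this number is zero.
If $p_{e,v}\notin X$, then $v$ is unmarked by~(i), so $v\in R(v)$, and it suffices to show that $v\notin R(e)$.
Otherwise, take a shortest path
\[
v=v_1\to e_1\to v_2\to\dots\to v_k\to e_k=e .
\]
Since $v$ is an endpoint of $e$, this is a cycle of $G$ with $p_{e_i,v_i}\in X$ for all $i$ (here $k\ge2$ because $p_{e,v}\notin X$).
Now (ii) gives $p_{e,v}=p_{e_k,v_1}\in X$, a contradiction.
\end{description}
Hence $X$ defines a face.
In particular, every one-element subset of $A$ defines a face, so $A$ is the vertex set of $P_G$.

Conversely, let a linear functional be zero on $X$ and positive on $A\setminus X$.
In the notation of (i) and (ii), Equation~\eqref{eq:midpoint} gives
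\[
p_e+p_{e,v}=p_{e'}+p_{e',v}
\qquad\text{and}\qquad
\sum_{i=1}^k p_{e_i,v_i}=\sum_{i=1}^k p_{e_i,v_{i+1}} .
\]
If all terms on the left of either relation lie in $X$, then the functional vanishes on the right-hand side, so all terms on the right lie in $X$.
This proves (i) and (ii).
\end{proof}

\begin{example}
Let $G$ consist of two parallel edges $e,e'$ joining $v$ and $w$, and let $X=\{p_{e,v},p_{e'}\}$.
Only $e'$ is marked, and the only arc leaving a node is $v\to e$.
Thus
\[
R(e')=\emptyset,\qquad R(e)=R(v)=\{e,v\},\qquad R(w)=\{e,v,w\}.
\]
The functional $\phi_h$ takes the values $2,0,1$ on $p_e,p_{e,v},p_{e,w}$ and the values $0,2,3$ on $p_{e'},p_{e',v},p_{e',w}$.
In the standard coordinates, the face $\conv(X)$ is cut out by the valid inequality $2x_v+3x_w+y_e+5y_{e'}\ge0$.
\end{example}

\subsection{Facets}\label{sec:facets}
The functional above also yields the facets.
We regard a subgraph $H$ of $G$ as a subset of $V\sqcup E$ that contains the endpoints of each of its edges.
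Write $\phi_H$ for the functional~\eqref{eq:values} of the indicator function of $H$.
It is nonnegative on $A$, so its zero set in $P_G$ is a face $F_H$.
The vertices outside $F_H$ are the $p_e$ with $e\in H$, the $p_{e,v}$ with $v\in H$ and $e\notin H$, and the $\x_v\in A$ with $v\in H$.

\begin{corollary}[\cite{ABP}]
The map $H\mapsto F_H$ is a bijection from the nonempty connected subgraphs of $G$ to the facets of $P_G$.
\end{corollary}

\begin{proof}
If $H$ is nonempty, then $F_H\ne P_G$, because $\x_v\notin F_H$ for a node $v\in H$.

Let $F$ be a facet, and apply the construction~\eqref{eq:count} to its vertex set.
The elements that can be reached from a given $u\in V\sqcup E$ form a nonempty connected subgraph $H_u$, and
\[
\phi_h=\sum_{u\text{ unmarked}}\phi_{H_u}.
\]
This sum is nonempty since $F\neq P_G$.
Each summand vanishes on $F$, so $F=F_{H_u}$ for every unmarked $u$.

Now let $H$ be nonempty and connected.
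By the previous paragraph, $F_H$ lies in a facet $F_K$ with $K$ nonempty and connected.
We show that $F_H\subseteq F_K$ forces $H=K$, which proves both that $F_H$ is a facet and that the map is injective.
A node $v\notin H$ has $\x_v\in F_H\subseteq F_K$, and an edge $e\notin H$ has $p_e\in F_H\subseteq F_K$. Hence $K\subseteq H$.
If $v$ is an endpoint of an edge $e\in H$, then $p_{e,v}\in F_H\subseteq F_K$, so $K$ contains both $e$ and $v$ or neither.
As $H$ is connected and $K$ is nonempty, we get $K=H$.
\end{proof}

\end{document}
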